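# The Thomason model structure on directed graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that directed graphs admit a proper combinatorial model structure whose weak equivalences are detected by discrete homotopy groups, and that it is Quillen equivalent to simplicial sets. We also construct model structures for path homology of directed and undirected graphs, for each page of the magnitude-path spectral sequence after the first, and for discrete $n$-types of undirected graphs. No model structure on directed graphs for discrete homotopy groups or path homology is monoidal for the box product or the cartesian product.

**Contents**

1. Introduction
2. Dwyer maps of digraphs and their properties
3. The homotopy type of a digraph
4. Excision for path homology and related theories
5. Nonexistence of monoidal model structures
6. Main theorems

## 1. Introduction

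Discrete homotopy theory studies directed graphs (digraphs) through two main families of invariants. The first consists of the discrete homotopy groups, or A-groups, which go back for undirected graphs to Barcelo–Kramer–Laubenbacher–Weaver [2001]. The second is the path homology of Grigor'yan–Lin–Muranov–Yau [2012]. Each family determines a class of weak equivalences. Path homology isomorphisms are part of a cofibration category (Carranza–Doherty–Kapulkin–Opie–Sarazola–Wong [2024.a]). Inverting the *A-equivalences*, the maps inducing isomorphisms on all A-groups, yields the ∞-category of spaces (Eldridge–Ivanov–Xu–Yau–Zhang [2026.b]).

These results leave open whether either class consists of the weak equivalences of a Quillen model structure on the category $\mathsf{DGra}$ of digraphs. We show that both do.

**Theorem 1.1.** (Theorems 6.1 and 6.2.) The category $\mathsf{DGra}$ admits a proper combinatorial model structure (the *Thomason model structure*) whose weak equivalences are the A-equivalences and whose cofibrations are generated by the Dwyer maps between finite digraphs. Sending a simplicial set $X$ to the poset $\mathrm{c}\,\mathrm{Sd}^2X$, regarded as a digraph, defines a left Quillen equivalence $\mathsf{sSet}\to\mathsf{DGra}$.

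**Theorem 1.2.** (Theorem 6.3.) Fix a commutative ring of coefficients. Each of the following is the class of weak equivalences of a left proper combinatorial model structure:

- (a) maps of digraphs inducing isomorphisms on path homology;
- (b) for a fixed $s\ge2$, maps of digraphs inducing isomorphisms on the page $E^s$ of the magnitude-path spectral sequence;
- (c) maps of undirected graphs inducing isomorphisms on path homology;
- (d) for a fixed $n\ge0$, maps of undirected graphs inducing isomorphisms on $A_0,\dots,A_n$.

Our method is taken from Pavlov's construction [2022] of the enriched Thomason model structure. He dispenses with the pushout product axiom by showing directly that generating cofibrations are h-cofibrations, using Thomason's decomposition of a cell into a collar and a cosieve. We carry this out for digraphs. As in his setting, the pushout product axiom cannot be restored by a better choice of cofibrations.

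**Theorem 1.3.** (Theorem 5.3.) Suppose a model structure on $\mathsf{DGra}$ has as its weak equivalences the A-equivalences, or the path homology isomorphisms over a nonzero ring. Then the pushout product axiom fails for the box product and for the cartesian product.

### 1.4. Previous work

Thomason [1980] introduces Dwyer maps and constructs a model structure on small categories. Raptis [2010] treats posets. Matsushita [2017.d] constructs a model structure of this type on graphs, with weak equivalences defined by box complexes. Ara–Maltsiniotis [2014.b] develop Grothendieck's notion of h-cofibration and combine it with Smith's theorem.

Carranza–Kapulkin [2024.b] make undirected graphs with A-equivalences into a fibration category, and in [2026.a] identify their $n$-truncated homotopy theory with that of $n$-types. Carranza–Kapulkin–Kim [2023.b] show that the naive homotopy equivalences of graphs do not come from a model structure. For digraphs, A-groups are compared with the cubical nerve in [2026.b] and by Kishimoto–Tong [2026.d]. The equivalence of homotopy theories underlying Theorem 1.1 is the main theorem of [2026.b]. We give a direct proof because we need it for a specific left adjoint.

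The cofibrations of [2024.a] are already digraph analogues of Dwyer maps, and that paper proves excision for them. Hepworth–Roff [2024.c] refine this to the second page of the magnitude-path spectral sequence. Livernet–Roff–Whitehouse [2026.c] study homotopy theories defined by the pages of this spectral sequence. To my knowledge, no model structure was previously known for any of the classes in Theorems 1.1 and 1.2.

### 1.5. Prerequisites

The reader will need the following background.

- Simplicial sets, the adjunctions $\mathrm{Sd}\dashv\mathrm{Ex}$ and $\mathrm c\dashv\mathrm N$, and Theorems A and B of Quillen [1973].
- Combinatorial and monoidal model categories. See Hovey [1999] and Lurie [2017.a, §A.2].
- The spectral sequence of a filtered chain complex.

## 2. Dwyer maps of digraphs and their properties

This section gives a criterion for the existence of model structures, together with the maps to which we first apply it.

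**Definition 2.1.** A *digraph* is a set of vertices with a reflexive relation $x\to y$. Maps preserve this relation, so they may collapse edges. An *undirected graph* is a digraph whose relation is symmetric. Subsets of vertices always carry the induced relation.

The *box product* $G\,\square\,H$ has an edge $(g,h)\to(g',h')$ if $g\to g'$ and $h=h'$, or if $g=g'$ and $h\to h'$. Put $I=\{0\to1\}$. For maps $f,g:G\to H$, write $f\Rightarrow g$ if $f(x)\to g(x)$ for all $x$. Equivalently, $f$ and $g$ define a map $G\,\square\,I\to H$. *Homotopy* is the equivalence relation generated by $\Rightarrow$. It determines the notions of homotopy equivalence and contractible digraph.

Digraphs and undirected graphs form locally finitely presentable categories whose compact objects are the finite ones. Colimits are computed on vertices, and their edges are the images of edges.

**Definition 2.2.** (Grothendieck; Batanin–Berger [2017.b].) Fix a class $\mathcal W$ of maps. A map $A\to B$ is an *h-cofibration* if for all $A\to G$ and all $G\to G'$ in $\mathcal W$, the map $G\sqcup_AB\to G'\sqcup_AB$ belongs to $\mathcal W$.

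Recall from Lurie [2017.a, §A.2.6] that $\mathcal W$ is *perfect* if it contains the isomorphisms, has the 2-out-of-3 property, is closed under filtered colimits, and is generated under filtered colimits by a set. Isomorphisms in a locally presentable category form a perfect class, as do weak equivalences of simplicial sets. Perfect classes are stable under preimages along functors between locally presentable categories that preserve filtered colimits.

**Proposition 2.3.** (Smith; Lurie [2017.a, Proposition A.2.6.15].) Let $\mathcal W$ be a perfect class in a locally presentable category and let $S$ be a set of h-cofibrations. Suppose every map with the right lifting property against $S$ belongs to $\mathcal W$. Then there is a left proper combinatorial model structure with weak equivalences $\mathcal W$ and generating cofibrations $S$.

The lifting hypothesis can be checked on compact objects, by a cofinality argument familiar from Smith's theory (compare Beke [2000]).

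**Proposition 2.4.** Let $\mathcal W$ be a perfect class in a locally finitely presentable category, and let $S$ be a set of h-cofibrations between compact objects. Suppose every map between compact objects factors, up to isomorphism, as an element of $S$ followed by an element of $\mathcal W$. Then the conclusion of Proposition 2.3 holds.

*Proof.* Let $p:G\to H$ have the right lifting property against $S$. In the category of arrows, $p$ is the colimit of the filtered category $\mathcal J$ of morphisms $u\to p$, where $u:K\to L$ is a map between compact objects.

Factor such a $u$ as $i:K\to Z$ in $S$ followed by $q:Z\to L$ in $\mathcal W$. Lifting $i$ against $p$ factors $u\to p$ as $u\to q\to p$. Thus every object of $\mathcal J$ maps to an object of the full subcategory given by the condition $u\in\mathcal W$. This subcategory is therefore filtered and cofinal, so $p\in\mathcal W$. ∎

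**Definition 2.5.** (Compare Thomason [1980, Definition 4.1].) A subset $A$ of a digraph $B$ is a *sieve* if every edge ending in $A$ starts in $A$. It is a *cosieve* if every edge starting in $A$ ends in $A$. A *Dwyer map* is the inclusion of a sieve $A\subset B$ for which there are a cosieve $W\supset A$ and maps $h_0,\dots,h_m:W\to W$ such that:

- every $h_i$ is the identity on $A$;
- $h_0=\mathrm{id}_W$ and $h_m(W)\subset A$;
- for each $i>0$, either $h_{i-1}\Rightarrow h_i$ or $h_i\Rightarrow h_{i-1}$.

**Proposition 2.6.** Every map $u:K\to L$ of finite digraphs factors as a Dwyer map $K\to Z(u)$, with $Z(u)$ finite, followed by a homotopy equivalence.

*Proof.* Let $Z(u)$ be the disjoint union of $K\,\square\,I$ and $L$, with an additional edge $u(x)\to(x,1)$ for every $x\in K$. The inclusion of $K\times\{0\}$ is a Dwyer map, with $W=K\,\square\,I$.

Define $q:Z(u)\to L\subset Z(u)$ by $(x,\epsilon)\mapsto u(x)$, and define $h:Z(u)\to Z(u)$ by $(x,\epsilon)\mapsto(x,1)$. Both are the identity on $L$. Then $\mathrm{id}\Rightarrow h$ and $q\Rightarrow h$, so $q$ is a homotopy equivalence. ∎

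**Definition 2.7.** A class $\mathcal W$ satisfies *gluing* if the following holds. Suppose $G=U\cup V$ and $G'=U'\cup V'$ are unions of cosieves, and $f:G\to G'$ restricts to maps $U\to U'$, $V\to V'$, and $U\cap V\to U'\cap V'$ in $\mathcal W$. Then $f\in\mathcal W$.

**Proposition 2.8.** Suppose $\mathcal W$ contains the homotopy equivalences, has the 2-out-of-3 property, and satisfies gluing. Then all Dwyer maps are h-cofibrations.

*Proof.* We follow Thomason [1980, Proposition 4.3]. Let $A\subset W\subset B$ be as in Definition 2.5 and let $A\to G$ be any map. The digraph $D=G\sqcup_AB$ is the union of the cosieves
$$U=G\sqcup_AW,\qquad V=B\setminus A.$$
Neither $V$ nor $U\cap V=W\setminus A$ depends on $G$. Extending the maps $h_i$ by the identity on $G$ shows that $G\to U$ is a homotopy equivalence.

Hence a map $G\to G'$ in $\mathcal W$ induces a map $U\to U'$ in $\mathcal W$, and identities on $V$ and $U\cap V$. By gluing, $D\to D'$ belongs to $\mathcal W$. ∎

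## 3. The homotopy type of a digraph

Here we verify the hypotheses of Proposition 2.8 for A-equivalences and compare digraphs with posets.

**Definition 3.1.** Let $\mathsf{Cube}$ be the full subcategory of $\mathsf{DGra}$ on the cubes $Q^n=I^{\square n}$, $n\ge0$. Put $\Pi G=\mathrm N(\mathsf{Cube}/G)$. A map $f$ is an *A-equivalence* if $\Pi f$ is a weak equivalence.

**Proposition 3.2.** The functor $\Pi$ preserves filtered colimits, sends homotopic maps to homotopic maps, and sends contractible digraphs to contractible simplicial sets. A-equivalences form a perfect class that satisfies gluing.

*Proof.* Cubes are finite, so $\Pi$ preserves filtered colimits and A-equivalences form a perfect class.

A map $h:G\,\square\,I\to H$ from $f$ to $g$ induces a functor $h_*:\mathsf{Cube}/G\to\mathsf{Cube}/H$, which sends $\sigma$ to $h\circ(\sigma\,\square\,I)$. The two face inclusions give natural transformations $f_*\to h_*\leftarrow g_*$. Also, $\Pi Q^0$ is contractible because $\mathsf{Cube}$ has a terminal object.

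Every vertex of a cube is reached from its bottom vertex by a directed path. Thus, if $G$ is a union of cosieves $U$ and $V$, every cube in $G$ lies in $U$ or in $V$. Therefore $\Pi G$ is the union of $\Pi U$ and $\Pi V$ along $\Pi(U\cap V)$. This is a homotopy pushout, which proves gluing. ∎

**Remark 3.3.** Let $\mathsf{Cube}'\subset\mathsf{Cube}$ be generated by faces and degeneracies, with or without connections. The *cubical nerve* $N_1G$ is the presheaf $Q\mapsto\mathrm{Hom}(Q,G)$ on $\mathsf{Cube}'$. Its geometric realization is naturally weakly equivalent to the nerve of its category of elements $\mathsf{Cube}'/G$ (Cisinski [2006, §8.4], Maltsiniotis [2009]).

The comma categories of $\mathsf{Cube}'/G\to\mathsf{Cube}/G$ have the form $\mathsf{Cube}'/Q^n$. They are contractible by the argument of Proposition 3.2. By Theorem A, $|N_1G|\simeq|\Pi G|$ naturally in $G$. Since $A_n(G)\cong\pi_n|N_1G|$ by [2026.b], Definition 3.1 agrees with the description of A-equivalences in the introduction.

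**Proposition 3.4.** Let $P$ be a poset, regarded as a digraph. Evaluation at the top vertex of a cube defines a functor $\tau:\mathsf{Cube}/P\to P$, whose nerve $\Pi P\to\mathrm NP$ is a weak equivalence natural in $P$.

*Proof.* The comma category over $p\in P$ is $\mathsf{Cube}/P_{\le p}$. The digraph $P_{\le p}$ is contractible because $\mathrm{id}\Rightarrow p$. Apply Theorem A. ∎

Recall that $\mathrm c\,\mathrm{Sd}^2X$ is a poset for every simplicial set $X$ (Thomason [1980, §5]), and that the natural maps
$$\mathrm{Nc}\,\mathrm{Sd}^2X\leftarrow\mathrm{Sd}^2X\to X\tag{1}$$
are weak equivalences (Thomason [1980], Fritsch–Latch [1981]). Denote this poset, regarded as a digraph, by $\Theta X$.

**Proposition 3.5.** The functor $\Theta:\mathsf{sSet}\to\mathsf{DGra}$ is a left adjoint. It sends $\partial\Delta^n\to\Delta^n$ to a Dwyer map of finite digraphs.

*Proof.* For a simplicial set $Y$, let $\Gamma Y$ have the vertices of $Y$, with $x\to y$ if $Y$ has an edge from $x$ to $y$. The functor $\Gamma$ is left adjoint to the directed flag complex $\mathrm{Fl}(G)_n=\mathrm{Hom}([n],G)$, where $[n]$ is a linear order.

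The vertices of $\Gamma\,\mathrm{Sd}\,Y$ are the nondegenerate simplices of $Y$, and $x\to y$ precisely when $x$ lies in the simplicial subset generated by $y$. This relation is transitive. The order on $\mathrm c\,\mathrm{Sd}^2X$ is the transitive closure of the relation on $\Gamma\,\mathrm{Sd}^2X$. Hence $\Theta=\Gamma\,\mathrm{Sd}^2$, with right adjoint $\mathrm{Ex}^2\mathrm{Fl}$.

The poset $\Theta\Delta^n$ consists of the nonempty chains of nonempty subsets of $[n]$. The sieve $\Theta\partial\Delta^n$ consists of the chains that omit $[n]$. Let $W$ be the cosieve of chains containing some proper subset. Deleting $[n]$ defines the required retraction $h_1\Rightarrow\mathrm{id}_W$. ∎

The next proof is a digraph version of the Grothendieck construction.

**Proposition 3.6.** There are natural A-equivalences $\Theta\Pi G\leftarrow T(G)\to G$.

*Proof.* Put $P=\Theta\Pi G$. The last vertex map induces a functor $\alpha:P\to\mathsf{Cube}/G$, whose nerve is a weak equivalence by (1). Write $\alpha(p)=(\sigma_p:Q_p\to G)$, and denote the transition maps by $\alpha_{pp'}:Q_p\to Q_{p'}$.

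Let $T=T(G)$ have vertices $(p,x)$ with $x\in Q_p$, and edges
$$(p,x)\to(p,y)\quad(x\to y),\qquad(p,x)\to(p',\alpha_{pp'}x)\quad(p\le p').$$
Define $a:T\to P$ by $a(p,x)=p$ and $b:T\to G$ by $b(p,x)=\sigma_p(x)$. These constructions are natural in $G$.

Consider $t=\tau a_*:\mathsf{Cube}/T\to P$. Its comma category over $p$ is $\mathsf{Cube}/T_p$, where $T_p=a^{-1}(P_{\le p})$. The formula $\rho_p(p',x)=\alpha_{p'p}x$ defines a retraction of $T_p$ onto its fiber $Q_p$, with $\mathrm{id}\Rightarrow\rho_p$. Thus $T_p$ is contractible, and $t$ is a weak equivalence by Theorem A. By Proposition 3.4, $a$ is an A-equivalence.

For a cube $s:Q\to T$ with $t(s)=p$, the map $\rho_ps:Q\to Q_p$ satisfies $\sigma_p\rho_ps=bs$. These maps form a natural transformation $b_*\to\alpha t$. Since $\alpha t$ is a weak equivalence, so is $b_*$. ∎

## 4. Excision for path homology and related theories

We now produce the h-cofibrations needed for Theorem 1.2. Fix a commutative ring $k$.

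**Definition 4.1.** (Grigor'yan–Lin–Muranov–Yau [2012].) Consider $k$-linear combinations of tuples $(x_0,\dots,x_n)$ of vertices of $G$, where tuples with two equal consecutive entries are set to zero. The differential $\partial$ is the alternating sum of deletions. A *path* is a nonzero tuple with $x_{i-1}\to x_i$ for all $i$. The module $\Omega_nG$ consists of the combinations of paths whose boundary is again a combination of paths. *Path homology* is the homology of $\Omega_*G$.

Write $\omega(\gamma)$ for the coefficient of $\gamma$ in $\omega$. A combination of paths $\omega$ belongs to $\Omega_nG$ if and only if
$$\sum_v\omega(x_0,\dots,x_{i-1},v,x_{i+1},\dots,x_n)=0\tag{2}$$
whenever $0<i<n$ and there is no edge $x_{i-1}\to x_{i+1}$. For a subset $U\subset G$, the complex $\Omega_*U$ consists of the elements of $\Omega_*G$ supported in $U$. Homotopic maps induce the same map on path homology [2014.a, Theorem 3.3].

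**Proposition 4.2.** Path homology isomorphisms form a perfect class that satisfies gluing.

*Proof.* The functor $\Omega_*$ preserves filtered colimits, so the class is perfect. Each equation (2) involves paths with a fixed initial vertex, so $\Omega_nG$ splits as a direct sum over initial vertices. If $G$ is a union of cosieves $U$ and $V$, it follows that
$$0\to\Omega_*(U\cap V)\to\Omega_*U\oplus\Omega_*V\to\Omega_*G\to0$$
is exact. Apply the five lemma. ∎

**Definition 4.3.** (Hepworth–Willerton [2017.c], Asao [2023.a].) Let $d(x,y)$ be the length of a shortest directed path from $x$ to $y$. Let $C(G)$ be the complex spanned by the nonzero tuples of finite *length* $\sum_id(x_{i-1},x_i)$. Let $F_p$ be spanned by the tuples of length at most $p$. The *magnitude-path spectral sequence* is given by
$$E^s_p=Z^s_p\big/\big(Z^{s-1}_{p-1}+\partial Z^{s-1}_{p+s-1}\big),\qquad Z^s_p=F_p\cap\partial^{-1}F_{p-s}.$$
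Its first page is magnitude homology, and its second page contains path homology.

Each $F_p$, and hence each $E^s$, preserves filtered colimits. If $d(fx,gx)\le r$ for all $x$, then the prism homotopy
$$(x_0,\dots,x_n)\mapsto\sum_i(-1)^i(fx_0,\dots,fx_i,gx_i,\dots,gx_n)$$
raises filtration by at most $r$. Therefore $f$ and $g$ agree on $E^{r+1}$, as observed in [2023.a].

The following lemma is a form of the $r$-cone construction of Cirici–Egas Santander–Livernet–Whitehouse [2020].

**Lemma 4.4.** Let $r\ge1$ and let $B$ be a subcomplex of a filtered complex $C$. Suppose $\rho:C\to B$ is a filtered retraction of graded modules such that $\partial\rho-\rho\partial$ lowers filtration by at least $r$. Then
$$0\to E^rB\to E^rC\to E^r(C/B)\to0$$
is exact. In particular, there is a natural long exact sequence of $E^{r+1}$-terms.

*Proof.* Use $\rho$ to write $C=B\oplus M$ as filtered graded modules, where $M\cong C/B$. The differential is $\partial_B+\partial_M+\delta$, where $\delta:M\to B$ lowers filtration by at least $r$. Hence $Z^s_pC=Z^s_pB\oplus Z^s_pM$ for $s\le r$.

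If $m\in Z^{r-1}_{p+r-1}M$, then $\delta m\in F_{p-1}$ and $\partial_B\delta m=-\delta\partial_Mm\in F_{p-r}$. Thus $\delta m\in Z^{r-1}_{p-1}B$. So the denominator of $E^r_pC$ also splits as the direct sum of those for $B$ and $M$. ∎

For a map $u:K\to L$, form $Z_r(u)$ from $Z(u)$ by subdividing each edge $u(x)\to(x,1)$ into a directed path with $r$ edges. We call these paths *strands*. Their interior vertices have no other incident edges.

**Proposition 4.5.** Let $r\ge1$ and let $\mathcal W$ be the class of $E^{r+1}$-isomorphisms. The inclusion $K\times\{0\}\to Z_r(u)$ is an h-cofibration, and the projection $q:Z_r(u)\to L$ belongs to $\mathcal W$.

*Proof.* The projection $q$ collapses each strand to its initial vertex and sends $(x,0)$ to $u(x)$. Let $h$ send $(x,0)$ to $(x,1)$ and fix all other vertices. Then $\mathrm{id}\Rightarrow h$ and $d(qv,hv)\le r$ for all $v$. This proves $q\in\mathcal W$.

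Given $K\to G$, put $D=G\sqcup_KZ_r(u)$ and $U=G\cup(K\times\{1\})$. The inclusion $G\to U$ is a homotopy equivalence. Since $U$ is a cosieve, $C(U)$ is a subcomplex of $C(D)$ with the induced filtration. The quotient is spanned by the tuples starting outside $U$. These stay in the cosieve $D\setminus G$, so the filtered complex $C(D)/C(U)$ does not depend on $G$. By the five lemma, it suffices to construct a natural long exact sequence of $E^{r+1}$-terms for $C(U)\subset C(D)$.

First we adjust the filtration. For every digraph, move the generators of degree $0$ from filtration $0$ to filtration $1-r$. This changes $E^{r+1}$ only by reindexing its part of degree $0$:

- In degrees at least $2$, the defining formula is unaffected.
- In degree $1$ and filtration $p\ge2$, both versions already vanish on $E^1$, because a shortest path of length $p$ has an interior vertex.
- In degree $1$ and filtration $1$, both versions are the cycles in $F_1$ modulo those that bound in $F_{r+1}$.
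- In degree $0$, both versions are free on the connected components.

Next we construct a retraction. The subset $D\setminus L$ is a cosieve. Let $\pi:D\setminus L\to U$ fix $U$ and send the interior of each strand to its final vertex. For a tuple $\gamma$, put $\rho(\gamma)=\pi_*\gamma$ if $\gamma$ avoids $L$, and $\rho(\gamma)=0$ otherwise. This is a filtered retraction $C(D)\to C(U)$ of graded modules.

Since $L$ is a sieve, $\partial\rho-\rho\partial$ vanishes on $\gamma=(x_0,\dots,x_n)$ unless $n\ge1$ and $x_0$ is the only entry in $L$. In that case its value is $-\pi_*(x_1,\dots,x_n)$. There are three cases.

- If $n=1$, the filtration drops from at least $1$ to $1-r$.
- If $n\ge2$ and $x_n\notin U$, then $x_1,\dots,x_n$ lie in the interior of one strand, so the value is zero.
- If $n\ge2$ and $x_n\in U$, concatenate shortest paths between consecutive entries of $\gamma$. The result traverses a whole strand. Each of the $r$ edges of that strand either precedes $x_1$ or is collapsed by $\pi$. Thus the length drops by at least $r$.

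Lemma 4.4 now gives the required sequence. ∎

Connected undirected graphs have no proper nonempty cosieves, so they need a different argument. For a map $u:K\to L$ of undirected graphs, put
$$Y_m(u)=(K\,\square\,P_m)\sqcup_{K\times\{m\}}L,$$
where $P_m$ is the undirected path with vertices $0,\dots,m$. The projection $Y_m(u)\to L$ is a homotopy equivalence. An *$n$-equivalence* is a map inducing isomorphisms on $\pi_i\Pi$ for all $i\le n$ and all base points.

**Proposition 4.6.** In the category of undirected graphs, the inclusion $K\times\{0\}\to Y_m(u)$ is an h-cofibration for path homology isomorphisms if $m=3$, and for $n$-equivalences if $m=n+2$.

*Proof.* The graph $D=G\sqcup_KY_m(u)$ has $G$ at level $0$, copies of $K$ at levels $1,\dots,m-1$, and $L$ at level $m$. Let $V$ consist of the levels at least $1$. In each case we choose a subgraph $U$ that deformation retracts onto $G$. Neither $V$ nor $U\cap V$ will depend on $G$.

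For path homology, let $U$ consist of levels $0$ and $1$. Fix $\omega\in\Omega_*D$. We claim that no path in the support of $\omega$ visits both level $0$ and level $2$. Such a path contains a segment
$$g,\ (x_0,1),\ \dots,\ (x_j,1),\ (x_j,2)\qquad(g\in G)$$
or its reverse. We show by induction on $j$ that its coefficient is zero.

If $j=0$, the nonadjacent vertices $g$ and $(x_0,2)$ have exactly one common neighbor, so (2) applies. If $j>0$, the nonadjacent vertices $(x_{j-1},1)$ and $(x_j,2)$ have exactly two common neighbors, $(x_j,1)$ and $(x_{j-1},2)$. By (2), the coefficient is the negative of the coefficient of a path with smaller $j$. This proves the claim.

A vertex at level $2$ has only one neighbor in $U$. Hence the paths occurring in a single equation (2) either all lie in $U$ or all leave $U$. So the part of $\omega$ supported in $U$ belongs to $\Omega_*U$. By the claim, the remainder belongs to $\Omega_*V$. The sequence in the proof of Proposition 4.2 is therefore exact for $D=U\cup V$, and the five lemma applies.

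For $n$-equivalences, let $U$ consist of the levels at most $m-1$. (Compare the use of long cylinders in [2026.a].) A cube meeting levels $0$ and $m$ has dimension at least $n+2$. Thus the subcomplex $|N_1U|\cup|N_1V|$ contains the $(n+1)$-skeleton of $|N_1D|$, and its inclusion is an isomorphism on $\pi_i$ for $i\le n$. This union is a homotopy pushout along $|N_1(U\cap V)|$. Homotopy pushouts preserve maps inducing isomorphisms on $\pi_{\le n}$, since those maps are detected by mapping into $n$-truncated spaces. ∎

## 5. Nonexistence of monoidal model structures

Throughout this section, $\mathcal W$ is either the class of A-equivalences or the class of path homology isomorphisms over $k\ne0$. In the first case we take $k=\mathbb Z$. We follow the plan of Pavlov [2022, §4]: we find an unavoidable acyclic cofibration and then a bad cobase change of one of its pushout powers. The cube in part (c) below is modeled on the example of Maltsiniotis given there.

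**Proposition 5.1.** Every model structure on $\mathsf{DGra}$ with weak equivalences $\mathcal W$ has an acyclic cofibration $j:\{*\}\to F$ in which $*$ is joined by an edge to some $x\ne *$.

*Proof.* A cofibrant replacement of the point is nonempty, so the point is a retract of it and is cofibrant. Hence acyclic fibrations are surjective on vertices.

Factor $\{0\}\to I$ as an acyclic cofibration $\{*\}\to F$ followed by a fibration, which is acyclic by 2-out-of-3. Then $F$ has at least two vertices. It is connected because it is weakly equivalent to a point. ∎

By Remark 3.3, the homology of $\Pi G$ is computed by normalized cubical chains. There is a natural chain map from these to $\Omega_*G$, sending a cube to the signed sum of its monotone paths from bottom to top (Barcelo–Greene–Jarrah–Welker [2019], Grigor'yan–Jimenez–Muranov [2021]). We write $[p,q]$ for an edge and $(p;q,q';r)$ for a square with bottom $p$ and top $r$. This square has boundary $[p,q]+[q,r]-[p,q']-[q',r]$ and maps to $(p,q,r)-(p,q',r)$.

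Let $E$ be the digraph with two vertices $*,x$ and edges in both directions.

**Proposition 5.2.** Each of the following maps has a cobase change $G\to G'$ that does not belong to $\mathcal W$:

- (a) the pushout square of $\{*\}\to F$ for either product, if $F$ has an edge $*\to x$ but no edge $x\to *$;
- (b) the pushout square of $\{*\}\to E$ for the cartesian product;
- (c) the pushout cube of $\{*\}\to E$ for the box product.

*Proof.* In each case we find a cubical cycle $z$ in $G$ that bounds in $G'$, and a functional $\varphi$ that vanishes on $\partial\Omega_*G$ and takes the value $1$ on the image of $z$. Then $G\to G'$ is injective on neither cubical homology nor path homology.

(a) The domain is the wedge $F\vee F$. Put $o=(*,*)$, $b_1=(x,*)$, and $b_2=(*,x)$. Obtain $G$ by adjoining a vertex $c$ with edges to $b_1$ and $b_2$. Let
$$z=[c,b_1]-[o,b_1]+[o,b_2]-[c,b_2].$$
In $G'$, both $b_i$ have edges to $t=(x,x)$. So $z$ is the boundary of $(c;b_1,b_2;t)-(o;b_1,b_2;t)$.

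Let $\varphi$ be the coefficient of $(c,b_1)$. The only paths in $G$ with this face are of the form $(c,b_1,y)$. There is no edge $c\to y$, and there is no edge $b_2\to y$ because there is none from $x$ to $*$. By (2), these paths have coefficient zero in every element of $\Omega_2G$.

(b) The domain is $b_1\rightleftarrows o\rightleftarrows b_2$. Obtain $G$ by adjoining vertices $c,c'$ with edges $c\to b_1$ and $c\to c'\to b_2$. Let
$$z=[c,c']+[c',b_2]+[b_2,o]+[o,b_1]-[c,b_1].$$
In $G'$, the square $(c;c',b_1;b_2)$ makes $z$ homologous to a cycle in the complete digraph $E\times E$, which is contractible.

Let $\varphi$ be the coefficient of $(c,c')$. The only path in $G$ with this face is $(c,c',b_2)$, and its coefficient vanishes by (2).

(c) The map is the inclusion of $R=E^{\square3}\setminus\{t\}$ into $E^{\square3}$, where $t=(x,x,x)$. Let $b_i$ have $*$ exactly in position $i$, and let $a_{ij}$ have $*$ exactly in positions $i,j$. Obtain $G$ from $R$ by adjoining vertices $c,c_{12},c_{23},c_{13}$ with edges
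$$c\to c_{ij},\qquad c_{ij}\to b_i,\qquad c_{ij}\to b_j.$$

Then $G'$ is the union of $E^{\square3}$ and a directed cube with bottom $c$ and top $t$, glued along $\{b_1,b_2,b_3,t\}$. Setting the $i$th coordinate to its value at $t$ in both cubes defines a map $\epsilon_i:G'\to G'$ with $\mathrm{id}\Rightarrow\epsilon_i$. The composite $\epsilon_1\epsilon_2\epsilon_3$ is constant, so $G'$ is contractible. The digraph $R$ is contractible as well, by setting the coordinates to $*$ one at a time.

With indices modulo $3$, the boundary of
$$\sum_i(c;c_{i,i+1},c_{i-1,i};b_i)-\sum_i(c_{i,i+1};b_i,b_{i+1};a_{i,i+1})$$
is a cycle in $R$. Subtracting a chain in $R$ therefore gives a $2$-cycle $z$ in $G$, which bounds in $G'$.

Let $\varphi$ be the coefficient of $(c,c_{12},b_1)$. It takes the value $1$ on the image of $z$. The only paths in $G$ with this face are $(c,c_{12},b_1,a_{12})$ and $(c,c_{12},b_1,a_{13})$. Let $\omega\in\Omega_3G$. The only vertex between $c_{12}$ and $a_{13}$ is $b_1$, so (2) gives $\omega(c,c_{12},b_1,a_{13})=0$. By symmetry, $\omega(c,c_{13},b_1,a_{12})=0$. Applying (2) between $c$ and $b_1$ then gives $\omega(c,c_{12},b_1,a_{12})=0$. Thus $\varphi(\partial\omega)=0$. ∎

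**Theorem 5.3.** No model structure on $\mathsf{DGra}$ with weak equivalences $\mathcal W$ satisfies the pushout product axiom for the box product or for the cartesian product.

*Proof.* Take $j$ and $x$ as in Proposition 5.1. Reversing all edges preserves $\mathcal W$ and both products, so we may assume $*\to x$. If there is no edge $x\to *$, we are in case (a) of Proposition 5.2. Otherwise $\{*\}\to E$ is a retract of $j$, because every function to $E$ is a map of digraphs, and case (b) or (c) applies.

The pushout product axiom would make the relevant pushout power an acyclic cofibration. All its cobase changes would then belong to $\mathcal W$, a contradiction. ∎

## 6. Main theorems

We can now assemble the model structures, starting with the one for A-equivalences.

**Theorem 6.1.** The category $\mathsf{DGra}$ admits a proper combinatorial model structure whose weak equivalences are the A-equivalences and whose generating cofibrations are the Dwyer maps between finite digraphs.

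*Proof.* By Propositions 3.2 and 2.8, A-equivalences form a perfect class for which Dwyer maps are h-cofibrations. By Propositions 2.6 and 2.4, the model structure exists and is left proper and combinatorial. It remains to prove right properness.

Let $p:X\to B$ be a fibration. For a cube $\sigma:Q\to B$, put $X_\sigma=Q\times_BX$. For a vertex $v\in Q$, let $X_v\subset X_\sigma$ be the fiber over $v$. We claim that $X_v\to X_\sigma$ is an A-equivalence.

Setting the coordinates to those of $v$ one at a time gives a homotopy $Q\,\square\,J\to Q$ from the identity to the constant map $v$, stationary at $v$. After inserting constant steps, we may take $J$ to be a zigzag $0\to1\leftarrow2\to\cdots$ of positive even length.

For a finite subset $K\subset X_\sigma$, the inclusion $K\times\{0\}\to K\,\square\,J$ is a Dwyer map and a homotopy equivalence. It is therefore an acyclic cofibration. Lifting against the fibration $X_\sigma\to Q$ gives a homotopy $K\,\square\,J\to X_\sigma$ that starts at the inclusion, ends in $X_v$, and keeps $K\cap X_v$ inside $X_v$.

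The homotopies constructed in Proposition 3.2 respect subgraphs. So the inclusion
$$(\Pi K,\Pi(K\cap X_v))\to(\Pi X_\sigma,\Pi X_v)$$
is homotopic, as a map of pairs, to a map into $\Pi X_v$. Every map from $(D^n,S^{n-1})$ to the realization of the second pair factors through the first pair for some $K$. This proves the claim.

By 2-out-of-3, every morphism $\sigma\to\sigma'$ in $\mathsf{Cube}/B$ induces an A-equivalence $X_\sigma\to X_{\sigma'}$. The comma category of $\mathsf{Cube}/X\to\mathsf{Cube}/B$ over $\sigma$ is $\mathsf{Cube}/X_\sigma$. By Theorem B, the homotopy fiber of $\Pi p$ over a vertex $b\in B$ is $\Pi(p^{-1}b)$.

The same applies to any base change of $p$, which has the same fibers. Every component of $\Pi B'$ contains a vertex of $B'$, so $\Pi$ sends the pullback of $p$ along any map $B'\to B$ to a homotopy pullback. In particular, base change along $p$ preserves A-equivalences. ∎

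**Theorem 6.2.** The adjunction
$$\Theta\dashv\mathrm{Ex}^2\mathrm{Fl},\qquad\Theta:\mathsf{sSet}\to\mathsf{DGra},\qquad\mathrm{Ex}^2\mathrm{Fl}:\mathsf{DGra}\to\mathsf{sSet}$$
is a Quillen equivalence for the model structure of Theorem 6.1.

*Proof.* By Proposition 3.5, $\Theta$ preserves cofibrations. By Proposition 3.4 and (1), $\Pi\Theta$ is connected to the identity by natural weak equivalences. Hence $\Theta$ preserves all weak equivalences and is a left Quillen functor.

By Proposition 3.6, $\Theta\Pi$ is also connected to the identity by natural weak equivalences. Thus the left derived functor of $\Theta$ is an equivalence of homotopy categories, with inverse induced by $\Pi$. ∎

**Theorem 6.3.** Each of the four classes in Theorem 1.2 is the class of weak equivalences of a left proper combinatorial model structure. In case (a), the cofibrations can be taken to be those of Theorem 6.1.

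*Proof.* The classes in (a), (b), and (c) are perfect because path homology and $E^s$ preserve filtered colimits. The class in (d) is perfect because it is the preimage of the weak equivalences under $\mathrm{cosk}_{n+1}\mathrm{Ex}^\infty\Pi$, which preserves filtered colimits.

We apply Proposition 2.4. In the following list, $u:K\to L$ ranges over maps between finite objects.

- For (a), take the Dwyer maps between finite digraphs and use Propositions 4.2, 2.8, and 2.6.
- For (b), take the maps $K\to Z_{s-1}(u)$ and use Proposition 4.5.
- For (c), take the maps $K\to Y_3(u)$ and use Proposition 4.6.
- For (d), take the maps $K\to Y_{n+2}(u)$ and use Proposition 4.6. ∎

**Corollary 6.4.** For every space $X$ there is a digraph $K$ such that, for every finite digraph $G$, homotopy classes of digraph maps $G\to K$ are in natural bijection with homotopy classes of continuous maps $|N_1G|\to X$.

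*Proof.* By Theorem 6.2, choose a fibrant $K$ with $|\Pi K|$ weakly equivalent to $X$. A finite $G$ is cofibrant because $\emptyset\to G$ is a Dwyer map. The inclusion of the two ends of
$$G\,\square\,(0\to1\leftarrow2\to3\leftarrow4)$$
is a Dwyer map, so this digraph is a cylinder object for $G$. Hence morphisms $G\to K$ in the homotopy category are homotopy classes in the sense of Definition 2.1. Now apply Theorem 6.2 and Remark 3.3. ∎

**Remark 6.5.** The model structure of Theorem 6.1 is not transferred along $\mathrm{Ex}^2\mathrm{Fl}$: the square $Q^2$ is contractible, whereas its directed flag complex is a circle. This is why we use Proposition 2.3 instead of a transfer theorem.

**Remark 6.6.** In Theorem 1.2(d), the length of the cylinder grows with $n$. The method therefore does not apply to untruncated A-equivalences of undirected graphs, and we make no claim about that class.
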